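\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\ac}{ac}

\begin{document}

\title{Ramsey Growth in Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that $M$ is a first order structure and that $\varphi(x_1,\ldots,x_k;z)$ is a formula in which each $x_i$ is a $d$-tuple of variables. We call $k$ the arity and $d$ the dimension of $\varphi$. For a given value of the parameter $z$, a sequence of points of $M^d$ is homogeneous if $\varphi$ has the same truth value on all of its $k$-term subsequences. The Ramsey function $R_\varphi(n)$ is the least $N$ such that, for every value of $z$, every sequence of $N$ points has a homogeneous subsequence of length $n$. Its growth is measured against the towers
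$$
\twr_1(x)=x,\qquad \twr_{h+1}(x)=2^{\twr_h(x)}.
$$

For arbitrary relations a tower of height $k$ suffices, and a tower of height at least $k-1$ is required \cite{EHR}. Thus the height in general grows with the arity.

We show that over the $p$-adic numbers, over ${\bf C}((t))$, and over algebraically closed valued fields of every characteristic, the height is governed by the dimension alone, and that its largest value is exactly $d+2$ (Theorem \ref{Main}). We also prove an Ax--Kochen--Ershov principle for this kind of bound (Theorem \ref{AKE}).

\subsection{Arity and dimension}

\begin{Definition}
The Ramsey height $h_M(d)$ is the least $h\ge1$ such that for every formula $\varphi$ of dimension $d$, of any arity, there is a constant $C$ with $R_\varphi(n)\le\twr_h(n^C)$ for all $n\ge 2$. If there is no such $h$, then $h_M(d)=\infty$.
\end{Definition}

The question of how $R_\varphi$ depends on $k$ and $d$ was raised for semialgebraic relations by Bukh and Matou\v sek \cite{BM}. They proved that $R_\varphi(n)\le 2^{2^{Cn}}$ on the real line, whatever the arity, and left open the case $d\ge 2$. Conlon, Fox, Pach, Sudakov and Suk \cite{CFPSS} proved an upper bound of height $k-1$ in all dimensions, and showed that it is attained when $d$ is large. Eli\'a\v s, Matou\v sek, Rold\'an-Pensado and Safernov\'a \cite{EMRS} showed that it is attained with $d=k-3$, so that $h_{\bf R}(d)\ge d+2$. Real relations of small degree are studied in \cite{JT} and \cite{AT}.

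Chernikov, Starchenko and Thomas \cite{CST} took up the problem for general structures. They proved the bound $2^{2^{Cn}}$ in dimension one for finite extensions of ${\bf Q}_p$, and more generally for $P$-minimal fields with value group ${\bf Z}$ and definable Skolem functions. In higher dimension their bound for ${\bf Q}_p$ has height $k-1$. They also showed that the real exponential field has $h(1)=\infty$. Finiteness of the height is therefore not a formal consequence of model theoretic tameness.

\subsection{Ramsey growth in valued fields}

We consider valued fields in the language of rings with the predicate $v(x)\le v(y)$. The problem is to decide whether $h_K(d)$ is finite, and to find its value. Our main theorem does this in all dimensions for the classical valued fields.

\begin{Theorem}\label{Main} Suppose that $d\ge1$.
\begin{enumerate}
\item For every quantifier free formula $\varphi$ of dimension $d$ there is a constant $C$ such that, in every valued field,
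$$
R_\varphi(n)\le\twr_{d+2}(n^C)\quad\text{for }n\ge2.
$$
\item There are a quantifier free formula $\varphi$ of dimension $d$ and arity $d+4$ and a constant $c>0$ such that, in every nontrivially valued field,
$$
R_\varphi(n)\ge\twr_{d+2}(cn)\quad\text{for all large }n.
$$
\item We have $h_K(d)=d+2$ if $K$ is a finite extension of ${\bf Q}_p$, or an algebraically closed nontrivially valued field of any characteristic and residue characteristic, or $\kappa((t))$ with $\kappa$ algebraically closed of characteristic zero.
\end{enumerate}
\end{Theorem}

The upper bound for $p$-adic fields with $d=1$ is due to \cite{CST}, in the sharper form with $Cn$ in place of $n^C$. To our knowledge, no bound of height independent of the arity was known for $d\ge2$ in any nontrivially valued field. We determine the height only. The gap between $cn$ and $n^C$ remains, and we prove nothing here about the real field or about analytic expansions.

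The upper bounds come from the following theorem, which puts polynomials into a monomial form on a long subsequence. It requires no hypothesis on the valued field.

\begin{Theorem}\label{Mono}
For all $d,D,k,l\ge1$ there is a constant $C$ with the following property. Suppose that $K$ is a valued field, that $F_1,\ldots,F_l$ are polynomials of degree $\le D$ on $(K^d)^k$, and that $n\ge2$. Then every sequence of at least $\twr_{d+1}(n^C)$ points of $K^d$ has a subsequence of length $n$ for which there are polynomials $e_1,\ldots,e_m$ of degree $\le D$ on $K^d$, with $m\le\binom{d+D}{d}$, and constants $c^j_I\in K$ such that no $e_i$ vanishes at a point of the subsequence, and
\begin{equation}\label{mono}
F_j(a)=\sum_I c^j_I\,e_I(a),\qquad v(F_j(a))=\min_I v(c^j_I\,e_I(a))
\end{equation}
for all $j$ and all increasing $k$-tuples $a=(a_1,\ldots,a_k)$ from the subsequence. Here $I=(i_1,\ldots,i_k)$ runs over $\{1,\ldots,m\}^k$, and $e_I(a)=e_{i_1}(a_1)\cdots e_{i_k}(a_k)$.
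\end{Theorem}

We indicate how this is proved. A basis in which no linear combination has cancellation of leading terms is called separated, after Baur \cite{Ba}. Finite dimensional subspaces of valued extensions of a maximally complete field have such bases (Proposition 12.1 \cite{HHM}), and they are used in \cite{CD} to study definable types. We need a basis of the polynomials of degree $\le D$ which is separated at most points of a finite set.

The difficulty is that we cannot afford to lose an exponential for each element of the basis, since the height would then depend on $D$. In Section \ref{Sep}, which is the heart of the paper, we show that either the whole basis can be found on a large subset, or the valuation of some quotient of two polynomials takes many values, each of them many times. In the second case we lose one exponential, but we gain a function whose values are independent of those found before. A finite form of Abhyankar's inequality \cite{Ab} shows that this happens at most $d$ times (Section \ref{Rank}). No algebraic equation is solved along the way, so neither henselianity nor defect plays a role.

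After (\ref{mono}), what remains is a linear problem in the value group. It costs one more exponential, by a theorem of Jin and Tomon \cite{JT}. The lower bound adapts to valued fields the stepping up construction of Erd\H os and Hajnal \cite{EHR}, in the geometric form given to it in \cite{CFPSS} and \cite{EMRS}.

\subsection{An Ax--Kochen--Ershov principle}

Theorem \ref{Mono} also applies when the residue field and the value group are arbitrary. We regard them as a pure field and a pure ordered group.

\begin{Theorem}\label{AKE}
Suppose that $K$ is a henselian nontrivially valued field with value group $\Gamma$ and with residue field $\kappa$ of characteristic zero. Then for $1\le s\le d$,
$$
d-s+\max\{h_\kappa(s),h_\Gamma(s)\}\ \le\ h_K(d)\ \le\ d-1+h_\Gamma(d)+h_\kappa(d+1).
$$
In particular, $K$ has finite Ramsey height in every dimension if and only if both $\kappa$ and $\Gamma$ do.
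\end{Theorem}

The upper bound is an equality for ${\bf C}((t))$.

\section{Notations}

Throughout, $K$ is a field with a valuation $v:K\rightarrow\Gamma\cup\{\infty\}$, written additively. The ball of center $c\in K$ and depth $\rho\in\Gamma\cup\{\infty\}$ is $\{x\in K\mid v(x-c)\ge\rho\}$. If two balls meet, then one of greatest depth is contained in the other. Hence finitely many balls which meet pairwise have a common point.

We write $[m]=\{1,\ldots,m\}$. A sequence in $K^d$ is a map from a finite ordered set $A$ to $K^d$, and repetitions are allowed. We denote the sequence by $A$, and its subsequences by the subsets of $A$. A polynomial on $K^d$ is regarded as a function on $A$.

A definable coloring of $k$-tuples is a partition into finitely many classes, given by formulas with a common parameter $z$. A sequence is monochromatic if all its increasing $k$-tuples have the same color.

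The letter $C$ denotes constants which may change from one use to the next. We will combine towers by two elementary rules. First, $\twr_h(\twr_{h'}(x))=\twr_{h+h'-1}(x)$. Second, given $h$ and $C$, there is $C'$ such that $\twr_h(x)^C\le\twr_h(x^{C'})$ for $x\ge2$.

\section{Colorings}

The first lemma replaces a coloring by a single formula. A reduction of the same kind appears in \cite{BM}.

\begin{Lemma}\label{Single}
Suppose that $\chi$ is a coloring of $k$-tuples with colors in $[b]$. Let $\psi(x_1,\ldots,x_{k+1})$ be the relation $\chi(x_1,\ldots,x_k)\le\chi(x_2,\ldots,x_{k+1})$. If $n\ge k$, then every $\psi$-homogeneous sequence of length $(2b+1)n$ has a monochromatic subsequence of length $n$.
\end{Lemma}

\begin{proof}
If $\psi$ failed throughout, the colors of the successive windows of length $k$ would strictly decrease. There are more than $b$ windows, so $\psi$ holds throughout. Applying it $k$ times, we see that $\chi(a)\le\chi(a')$ whenever the tuple $a$ lies entirely before the tuple $a'$.

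Cut the sequence into $2b+1$ consecutive blocks of length $n$, and choose a $k$-tuple in each of the $b+1$ odd blocks. Their colors are nondecreasing, so two successive ones are equal. The block between these two is monochromatic.
\end{proof}

\begin{Lemma}\label{Linear}
For all $k,l\ge 1$ there is a constant $C$ with the following property. Suppose that $\Gamma$ is an ordered abelian group, $A$ is a finite ordered set, and $u_{ji}:A\rightarrow\Gamma$ are functions for $j\in[l]$, $i\in[k]$. Suppose that a relation on increasing $k$-tuples of $A$ depends only on the signs (positive, negative or zero) of the $l$ sums
$$
u_{j1}(a_1)+\cdots+u_{jk}(a_k).
$$
If $n\ge2$ and $|A|\ge2^{n^C}$, then $A$ has a homogeneous subset of size $n$.
\end{Lemma}

\begin{proof}
For $\Gamma={\bf R}$ this is the theorem of Jin and Tomon on semi-linear hypergraphs \cite{JT}, which gives the bound $2^{cn^{4k^2l^2}}$ with $c=c(k,l)$.

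In general, the signs of all the sums form a finite system of homogeneous linear equations and strict inequalities, with integer coefficients, in the unknowns $u_{ji}(a)$. The group $\Gamma$ embeds in a nonzero divisible ordered abelian group, and the theory of these groups is complete. So the system has a solution in ${\bf R}$, and this solution defines the same relation.
\end{proof}

\section{Separated families}\label{Sep}

In this section $A$ is any finite set and $K$ is any valued field.

\begin{Definition}
Suppose that $e_1,\ldots,e_m:A\rightarrow K$ are nowhere zero. A nonzero vector $c\in K^m$ cancels at $a\in A$ if
$$
v\Big(\sum_i c_ie_i(a)\Big)>\min_i v(c_ie_i(a)).
$$
For a real number $q\ge1$, the family $e_1,\ldots,e_m$ is $q$-separated on $A$ if every nonzero $c$ cancels at no more than $q$ points of $A$.

A function $y:A\rightarrow K$ has $L$ levels if there are $L$ distinct elements of $\Gamma$, each of which is the value of $v(y)$ at $L$ or more points of $A$.
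\end{Definition}

A $q$-separated family remains so when $A$ is made smaller or $q$ is made larger. The empty family is $q$-separated.

Until the end of the proof of Theorem \ref{Step}, we fix a $q$-separated family $e_1,\ldots,e_m$ on $A$ and a further function $f:A\rightarrow K$. For $c\in K^m$, $i\in[m]$ and a nonempty set $S\subset A$, put
$$
f_c=f-\sum_j c_je_j,\qquad \rho_i(S,c)=\min_{a\in S}v\big(f_c(a)/e_i(a)\big),
$$
and let $\Delta_i(S,c)$ be the ball of center $c_i$ and depth $\rho_i(S,c)$. This ball measures the precision to which the approximation of $f$ on $S$ determines the coefficient of $e_i$. By definition,
\begin{equation}\label{outside}
x\notin\Delta_i(S,c)\quad\Longleftrightarrow\quad v\big((x-c_i)e_i(a)\big)<v(f_c(a))\ \text{ for all }a\in S.
\end{equation}

\begin{Lemma}\label{Meet}
If $|S\cap S'|>q$, then $\Delta_i(S,c)$ meets $\Delta_i(S',c')$ for all $i$, $c$ and $c'$.
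\end{Lemma}

\begin{proof}
We may assume that $c\ne c'$. Choose $a\in S\cap S'$ at which $c-c'$ does not cancel. Then
$$
v\big((c_i-c_i')e_i(a)\big)\ge v\big(f_c(a)-f_{c'}(a)\big)\ge\min\{v(f_c(a)),v(f_{c'}(a))\}.
$$
Thus $v(c_i-c'_i)\ge\min\{\rho_i(S,c),\rho_i(S',c')\}$, and one of the balls contains the center of the other.
\end{proof}

\begin{Lemma}\label{Max}
For fixed $i$ and $S$, the function $c\mapsto\rho_i(S,c)$ attains a maximum in $\Gamma\cup\{\infty\}$.
\end{Lemma}

\begin{proof}
Let $E\subset K^A$ be the span of the $e_j$. Call $g\in f+E$ rigid if no nonzero element of $E$ vanishes on the zero set of $g$. A rigid function is determined by its zero set, so there are only finitely many.

Suppose that $g$ is not rigid, and let $0\ne h\in E$ vanish on the zero set of $g$. Among the points where $h\ne0$, choose $a$ with $v(g(a)/h(a))$ largest. Then $g'=g-(g(a)/h(a))h$ satisfies $v(g')\ge v(g)$ on $A$, and has a strictly larger zero set. Repeating this, we reach a rigid $g''$ with $v(g'')\ge v(g)$ on $A$. The maximum is therefore attained at one of the finitely many rigid functions.
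\end{proof}

\begin{Definition}
Suppose that $B\subset A$, $i\in[m]$ and $s>0$. An element $x\in K$ is an $(i,s)$-center of $B$ if $x\in\Delta_i(S,c)$ for all $c\in K^m$ and all $S\subset B$ with $|S|\ge s$.
\end{Definition}

By (\ref{outside}), this says that for every $c\in K^m$,
\begin{equation}\label{center}
\big|\{a\in B\mid v((x-c_i)e_i(a))<v(f_c(a))\}\big|<s.
\end{equation}
A center remains a center when $B$ is made smaller or $s$ is made larger.

\begin{Theorem}\label{Step}
There is a constant $C$, depending only on $m$, with the following property. Suppose that $L,\lambda\ge2$ are integers, $q\ge L$ and $|A|\ge q\lambda^{L^C}$. Then there is $x\in K^m$ for which one of the following holds.
\begin{enumerate}
\item For some $i$, the function $f_x/e_i$ has $L$ levels.
\item There are $q'\ge q$ and $A'\subset A$ with $|A'|\ge\lambda q'$ such that either $f_x$ vanishes identically on $A'$, or $e_1,\ldots,e_m,f_x$ is $q'$-separated on $A'$.
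\end{enumerate}
\end{Theorem}

\begin{proof}
Put $T=mL$, $\lambda_m=2(m+1)\lambda$, and $\lambda_r=\lambda_{r+1}^{mT+1}$ for $0\le r<m$. Choose $C$ so that $2\lambda_0\le\lambda^{L^C}$ for all $L,\lambda\ge2$.

Consider the triples $(I,B,s)$ such that $I\subset[m]$, $B\subset A$, $s>q$ is real,
$$
|B|\ge\lambda_{|I|}\,s,
$$
and $B$ has an $(i,s)$-center for each $i\in I$. One such triple is $(\emptyset,A,2q)$. Fix a triple with $|I|$ as large as possible, and fix centers $x_i$ for $i\in I$.

\medskip\noindent{\bf Case 1.} Suppose that $I=[m]$. Put $x=(x_1,\ldots,x_m)$. We have
\begin{equation}\label{change}
f_x=f_c-\sum_i(x_i-c_i)e_i .
\end{equation}
So (\ref{center}) shows that, for each $c$, we have $v(f_x)\ge v(f_c)$ outside at most $ms$ points of $B$.

Choose $A'\subset B$ with $|A'|\ge|B|/2$ on which $f_x$ is identically zero or nowhere zero, and put $q'=(m+1)s$. Then $|A'|\ge\lambda q'$. It remains to check separatedness when $f_x$ is nowhere zero on $A'$.

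A combination which does not involve $f_x$ cancels at no more than $q$ points, and a multiple of $f_x$ alone never cancels. Any other combination is proportional to $f_x-\sum b_ie_i=f_{x+b}$ with $b\ne0$. Outside at most $ms+q\le q'$ points, we have $v(f_x)\ge v(f_{x+b})$ and $b$ does not cancel. At such a point
$$
\min_i v(b_ie_i)=v(f_x-f_{x+b})\ge v(f_{x+b}).
$$
Thus every term of the combination has value at least $v(f_{x+b})$, and there is no cancellation. This proves (2).

\medskip\noindent{\bf Case 2.} Suppose that $J=[m]\setminus I$ is not empty. Put $\mu=\lambda_{|I|+1}$, so that $\mu\ge2m$ and $|B|\ge\mu^{mT+1}s$. We have the following property.

\smallskip\noindent
$(*)$ {\it If $B'\subset B$, $|B'|\ge\mu s$, $i\in J$ and $\xi\in K$, then there are $c\in K^m$ and $S\subset B'$ with $|S|\ge|B'|/\mu$ and $\xi\notin\Delta_i(S,c)$.}

\smallskip\noindent
Indeed, otherwise the triple $(I\cup\{i\},B',|B'|/\mu)$ would contradict the choice of $I$.

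Fix $j\in J$. We construct sets $B=B_0\supset B_1\supset\cdots\supset B_T$. Suppose that $B_{t-1}$ is given. Among the pairs $(U,c)$ with $U\subset B_{t-1}$, $|U|\ge|B_{t-1}|/\mu$ and $c\in K^m$, choose a pair $(U_t,c^t)$ with $\rho_j(U_t,c^t)$ largest. This is possible by Lemma \ref{Max}.

Apply $(*)$ to $B_{t-1}$, the index $j$ and $\xi=c^t_j$. We obtain a set $S$ and a ball $E^t_j=\Delta_j(S,c)$ which does not contain $c^t_j$. By the choice of $(U_t,c^t)$, its depth is at most $\rho_j(U_t,c^t)$. Hence
\begin{equation}\label{disjoint}
E^t_j\cap\Delta_j(U_t,c^t)=\emptyset.
\end{equation}
Now go through the other indices $i\in J$. Each time, apply $(*)$ with $\xi=c^t_i$ to the set last obtained, and call the resulting ball $E^t_i$. Let $B_t$ be the final set. For every $i\in J$ we then have
\begin{equation}\label{avoid}
c^t_i\notin E^t_i,\qquad E^t_i=\Delta_i(S,c)\ \text{ for some }c\text{ and some }S\supset B_t .
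\end{equation}
Each round uses $(*)$ at most $m$ times. So all the sets which occur, including the $U_t$, have at least $|B|/\mu^{mT}\ge\mu s$ elements. This justifies every use of $(*)$.

Fix $i\in J$. Since $|B_T|>q$, the balls $E^1_i,\ldots,E^T_i$ meet pairwise by Lemma \ref{Meet}. Let $x_i$ be a common point. Together with the centers already chosen for $i\in I$, this defines $x\in K^m$. We will show that each $U_t$ supplies a level.

By (\ref{disjoint}) and (\ref{outside}),
\begin{equation}\label{worse}
v\big((x_j-c^t_j)e_j(a)\big)<v(f_{c^t}(a))\quad\text{for all }a\in U_t.
\end{equation}
In particular $x\ne c^t$. Remove from $U_t$ the points at which $x-c^t$ cancels. For each $i\in I$, remove also the points at which $v((x_i-c^t_i)e_i)<v(f_{c^t})$. By (\ref{center}), at least $\mu s-q-(m-1)s\ge ms$ points remain. At each of them, (\ref{change}) and (\ref{worse}) give
$$
v(f_x(a))=\min_i v\big((x_i-c^t_i)e_i(a)\big)<v(f_{c^t}(a)),
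$$
and the minimum is not attained at an index in $I$. So there are $i_t\in J$ and $U'_t\subset U_t$ with $|U'_t|\ge s$ such that, with $\gamma_t=v(x_{i_t}-c^t_{i_t})$,
\begin{equation}\label{level}
v(f_x/e_{i_t})=\gamma_t\ \text{ on }U'_t,\qquad\gamma_t<\rho_{i_t}(U'_t,c^t).
\end{equation}
In particular $\gamma_t\ne\infty$.

Finally, suppose that $t<u$ and $i_t=i_u=i$. We claim that $\gamma_t<\gamma_u$. Let $\rho$ be the depth of $E^t_i$. This ball contains $x_i$ but not $c^t_i$, so $\gamma_t<\rho$. Since $U'_u\subset B_t$ and $|U'_u|>q$, Lemma \ref{Meet} and (\ref{avoid}) give a point $y\in E^t_i\cap\Delta_i(U'_u,c^u)$. By (\ref{level}), $v(y-c^u_i)>v(x_i-c^u_i)$. Therefore
$$
\gamma_u=v(x_i-c^u_i)=v(x_i-y)\ge\rho>\gamma_t .
$$

Some index $i$ occurs at least $L$ times among $i_1,\ldots,i_T$. As $s>L$, the function $f_x/e_i$ has $L$ levels. This proves (1).
\end{proof}

\begin{Theorem}\label{Basis}
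For every $m_0\ge1$ there is a constant $C$ with the following property. Suppose that $W\subset K^A$ is a subspace of dimension at most $m_0$, that $L,\lambda\ge2$ are integers, and that $|A|\ge\lambda^{L^C}$. Then there is $B\subset A$ for which one of the following holds.
\begin{enumerate}
\item There are $g,h\in W$, with $h$ nowhere zero on $B$, such that $g/h$ has $L$ levels on $B$.
\item There are $q\ge1$ with $|B|\ge\lambda q$ and $e_1,\ldots,e_m\in W$, with $m\le m_0$, which are $q$-separated on $B$ and span $W|_B$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $f_1,\ldots,f_{m_0}$ span $W$, and let $C_0\ge1$ be an integer which serves in Theorem \ref{Step} for all $m<m_0$. Put $\Lambda_r=\lambda^{L^{C_0(m_0-r)}}$. With $C=C_0m_0+1$ we have $|A|\ge L\Lambda_0$.

Start with the empty family and $q=L$. For $r=1,\ldots,m_0$, apply Theorem \ref{Step} to the current set and family, with $f=f_r$ and with $\Lambda_r$ in place of $\lambda$. If its first conclusion holds, we have (1). Otherwise pass to $A'$ and $q'$, and adjoin $f_x$ to the family unless it vanishes on $A'$. We then have $|A'|\ge\Lambda_rq'$, as the next step requires, and the span of the family contains $f_1,\ldots,f_r$ on $A'$. After the last step we have (2).
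\end{proof}

\section{Rational rank}\label{Rank}

Fix $d$ and $D$. Let $W$ be the space of polynomials of degree $\le D$ on $K^d$, and let $m_0=\binom{d+D}{d}$ be its dimension. Choose an integer $H\ge1$, depending only on $d$ and $D$, such that
$$
(H+1)^{d+1}>\binom{d+(d+1)DH}{d}.
$$
This is possible since the right side has degree $d$ in $H$. The right side is the dimension of the space of polynomials of degree $\le(d+1)DH$. So any $g_1,h_1,\ldots,g_{d+1},h_{d+1}\in W$ satisfy a relation
\begin{equation}\label{relation}
\sum_{\alpha\in\{0,\ldots,H\}^{d+1}}p_\alpha\prod_{j=1}^{d+1}g_j^{\alpha_j}h_j^{H-\alpha_j}=0
\end{equation}
with coefficients $p_\alpha\in K$ which are not all zero.

\begin{Definition}
A sequence $A$ in $K^d$ has rank $\ge r$ if there are quotients $y_j=g_j/h_j$ for $j\in[r]$, with $g_j,h_j\in W$ nowhere zero on $A$, such that
$$
a\mapsto\alpha_1v(y_1(a))+\cdots+\alpha_rv(y_r(a))
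$$
is injective on $A$ for every nonzero $\alpha\in\{-H,\ldots,H\}^r$.
\end{Definition}

Every sequence has rank $\ge0$.

\begin{Lemma}\label{Abhyankar}
If $A$ has rank $\ge d+1$, then $|A|<(H+1)^{2d+2}$.
\end{Lemma}

\begin{proof}
By (\ref{relation}), $\sum p_\alpha y(a)^\alpha=0$ for all $a\in A$. At each $a$, two nonzero terms of this sum have the same value. So there are $\alpha\ne\beta$ with $p_\alpha p_\beta\ne0$ and
$$
\sum_j(\alpha_j-\beta_j)v(y_j(a))=v(p_\beta)-v(p_\alpha).
$$
Each pair $(\alpha,\beta)$ accounts for at most one point $a$.
\end{proof}

\begin{Lemma}\label{Raise}
Suppose that $A$ has rank $\ge r$, where $r\le d$. Suppose that $g,h\in W$ and that $g/h$ has $(2H+1)^{d+1}N$ levels on a subset of $A$ where $h$ is nowhere zero. Then some $N$-element subset of $A$ has rank $\ge r+1$.
\end{Lemma}

\begin{proof}
Let $y_1,\ldots,y_r$ show that $A$ has rank $\ge r$, and put $y_{r+1}=g/h$. Let $\gamma_1,\ldots,\gamma_N$ be $N$ of the levels. We choose points $a_t$ with $v(y_{r+1}(a_t))=\gamma_t$ one after another, so that
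$$
\sum_{j=1}^r\alpha_jv(y_j(a_t))+\beta\gamma_t\ne\sum_{j=1}^r\alpha_jv(y_j(a_u))+\beta\gamma_u
$$
for all $u<t$ and all nonzero $(\alpha,\beta)\in\{-H,\ldots,H\}^{r+1}$. If $\alpha=0$ the condition is automatic, because $\Gamma$ is torsion free. If $\alpha\ne0$ it excludes at most one point. Fewer than $(2H+1)^{d+1}N$ points are excluded in all, so the choice can be made.
\end{proof}

\begin{Theorem}\label{Tower}
There is a constant $C$, depending only on $d$ and $D$, with the following property. Suppose that $\lambda\ge2$ is an integer and that $A$ is a sequence in $K^d$ with $|A|\ge\twr_{d+1}(\lambda^C)$. Then there are $q\ge1$, a set $B\subset A$ with $|B|\ge\lambda q$, and $e_1,\ldots,e_m\in W$, with $m\le m_0$, which are $q$-separated on $B$ and span $W|_B$.
\end{Theorem}

\begin{proof}
Let $C_1$ be the integer constant obtained in Theorem \ref{Basis}. Put $N_{d+1}=(H+1)^{2d+2}$, and for $r=d,\ldots,0$ put
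$$
L_r=(2H+1)^{d+1}N_{r+1},\qquad N_r=\lambda^{L_r^{C_1}}.
$$
Since $L_d$ is a constant, $N_d$ is a fixed power of $\lambda$. For $r<d$ we have $\lambda\le N_{r+1}$, and so $N_r\le2^{N_{r+1}^C}$. Hence $N_0\le\twr_{d+1}(\lambda^C)$ for a suitable $C$.

Suppose that $|A|\ge N_0$. Let $r\le d+1$ be largest such that some subset $A_r\subset A$ with $|A_r|\ge N_r$ has rank $\ge r$. By Lemma \ref{Abhyankar}, $r\le d$. Apply Theorem \ref{Basis} to $W|_{A_r}$ with $L=L_r$. Its first conclusion is excluded by Lemma \ref{Raise} and the choice of $r$. So its second conclusion holds.
\end{proof}

\section{Monomial forms}

We keep the notations of Section \ref{Rank}, and prove Theorem \ref{Mono}. The following lemma is proved in the same way as the Schwartz--Zippel lemma.

\begin{Lemma}\label{Random}
Suppose that $e_1,\ldots,e_m$, with $m\ge1$, are $q$-separated on $B$, and that $|B|\ge\lambda q$. Let $G=\sum_{I\in[m]^k}c_Ie_I$ with $c_I\in K$. For $a$ chosen uniformly from $B^k$, the probability that $v(G(a))>\min_I v(c_Ie_I(a))$ is at most $km^k/\lambda$.
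\end{Lemma}

\begin{proof}
Call such a tuple bad for $G$, and let $p_k$ be the largest probability of a bad tuple over all $G$. Then $p_0=0$. Write $a=(a',a_k)$ and $G(a)=\sum_iG_i(a')e_i(a_k)$.

Suppose that $a'$ is bad for none of the $G_i$, and that the vector $(G_1(a'),\ldots,G_m(a'))$ is zero or does not cancel at $a_k$. Then $a$ is not bad for $G$. Thus $p_k\le mp_{k-1}+1/\lambda$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mono}]
Apply Theorem \ref{Tower} with $\lambda=n^2+lkm_0^kn^k+1$, which is bounded by a fixed power of $n$. Each $F_j$ lies in $W^{\otimes k}$, so on $B^k$ it is equal to a sum $\sum_Ic^j_Ie_I$.

Draw $n$ elements of $B$ independently and uniformly. Since $|B|\ge\lambda$, the probability that two of them coincide is at most $n^2/\lambda$. By Lemma \ref{Random}, the probability that some $k$ of the draws, taken in some order, are bad for some $F_j$ is at most $n^klkm_0^k/\lambda$. The sum of these probabilities is less than $1$. So there are $n$ distinct elements of $B$ on which (\ref{mono}) holds.
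\end{proof}

In what follows, a term of $F_j$ will mean a function $\tau=c^j_Ie_I$ with $c^j_I\ne0$. By (\ref{mono}), a polynomial $F_j$ with no terms vanishes on every increasing tuple of the subsequence, and any other $F_j$ vanishes on none. We have
\begin{equation}\label{sum}
v(\tau(a))=v(c^j_I)+v(e_{i_1}(a_1))+\cdots+v(e_{i_k}(a_k)).
\end{equation}

\section{Stepping up}

In this section the valuation is nontrivial. The use of slopes in Lemma \ref{Up} is taken from \cite{EMRS}. A sequence in $K^d$ will be called robust for a coloring $\chi$ if $\chi$ is constant in a neighborhood, for the valuation topology, of each increasing tuple from the sequence.

Order $\{0,1\}^N$ lexicographically. For $\omega\ne\omega'$, let $\delta(\omega,\omega')$ be the first position at which they differ. If $\omega<\omega'<\omega''$, then $\delta(\omega,\omega')\ne\delta(\omega',\omega'')$, and $\delta(\omega,\omega'')$ is the smaller of the two. The gaps of an increasing tuple are the values of $\delta$ on its consecutive pairs.

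\begin{Lemma}\label{Gaps}
Suppose that $n\ge k\ge2$ and that $\omega_1<\cdots<\omega_{n+k-1}$. Suppose that the first gap is smaller than the second either in all increasing $(k+1)$-tuples of the $\omega_i$ or in none. Then there is a strictly monotone sequence $\delta_1,\ldots,\delta_n$ in $[N]$, each $k$-term subsequence of which is the sequence of gaps of such a tuple.
\end{Lemma}

\begin{proof}
Put $\delta_i=\delta(\omega_i,\omega_{i+1})$. The tuples $(\omega_i,\ldots,\omega_{i+k})$ with $i<n$ show that $\delta_1,\ldots,\delta_n$ is strictly monotone. Let $i_1<\cdots<i_k\le n$. In the increasing case take the tuple $(\omega_{i_1},\ldots,\omega_{i_k},\omega_{i_k+1})$. In the decreasing case take $(\omega_{i_1},\omega_{i_1+1},\omega_{i_2+1},\ldots,\omega_{i_k+1})$.
\end{proof}

\begin{Lemma}\label{Base}
There is a quantifier free coloring of $4$-tuples of $K$ for which, for every $n\ge3$, some robust sequence of length $\twr_3(n-2)$ has no monochromatic subsequence of length $n+2$.
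\end{Lemma}

\begin{proof}
Put $\gamma_i=v(x_{i+1}-x_i)$, and color $(x_1,\ldots,x_4)$ by the truth values of $\gamma_1<\gamma_2$ and of $\gamma_1+\gamma_3\ge2\gamma_2$. Every sequence of distinct points is robust.

Let $N=2^{n-2}$, choose $t\in K^\times$ with $v(t)>0$, and take the points $\sum_i\omega(i)t^i$ for $\omega\in\{0,1\}^N$. The difference of two of them has value $\delta(\omega,\omega')v(t)$. By Lemma \ref{Gaps}, a monochromatic subsequence of length $n+2$ would give an $n$-element subset of $[N]$ in which $\delta+\delta''\ge2\delta'$ holds for all triples $\delta<\delta'<\delta''$ or for none. In the first case the successive distances from the least element at least double. In the second case the same is true of the distances from the greatest element. Either way $N-1\ge2^{n-2}$, a contradiction.
\end{proof}

\begin{Lemma}\label{Up}
For every definable coloring $\chi$ of $k$-tuples of $K^d$, with $k\ge2$, there is a definable coloring $\chi'$ of $(k+1)$-tuples of $K^{d+1}$, quantifier free if $\chi$ is, with the following property for every value of the parameter and every $n\ge k$. If some sequence of length $N$ is robust for $\chi$ and has no monochromatic subsequence of length $n$, then some sequence of length $2^N$ is robust for $\chi'$ and has no monochromatic subsequence of length $n+k-1$.
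\end{Lemma}

\begin{proof}
Write the entries of a $(k+1)$-tuple as $(x_i,y_i)\in K\times K^d$. Tuples in which some $x_{i+1}=x_i$ receive a color of their own. For the others put
$$
\gamma_i=v(x_{i+1}-x_i),\qquad\sigma_i=\frac{y_{i+1}-y_i}{x_{i+1}-x_i}\in K^d .
$$
The color $\chi'$ records whether $\gamma_1<\gamma_2$. It also records $\chi(\sigma_1,\ldots,\sigma_k)$ if $\gamma_1<\cdots<\gamma_k$, and $\chi(\sigma_k,\ldots,\sigma_1)$ if $\gamma_1>\cdots>\gamma_k$. Clearing denominators shows that $\chi'$ is quantifier free if $\chi$ is.

Let $P_1,\ldots,P_N$ be the given sequence. Choose open neighborhoods $V_i$ of $P_i$ such that $\chi$ is constant on $V_{i_1}\times\cdots\times V_{i_k}$ whenever $i_1<\cdots<i_k$. For $t\in K^\times$ with $v(t)>0$, put
$$
Q_\omega=\sum_{i=1}^N\omega(i)\,t^i\,(1,P_i),\qquad\omega\in\{0,1\}^N .
$$
If $\delta=\delta(\omega,\omega')$, then the first coordinate of $Q_{\omega'}-Q_\omega$ has value $\delta v(t)$. The slope $\sigma$ of this pair satisfies
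$$
v(\sigma-P_\delta)\ge v(t)+\min_{i,j}v(P_i-P_j),
$$
where the value of a vector is the least value of a coordinate. Take $v(t)$ so large that $\sigma\in V_\delta$ for all pairs. Then the sequence $(Q_\omega)$ is robust for $\chi'$.

A monochromatic subsequence of length $n+k-1$ would give $\delta_1,\ldots,\delta_n$ as in Lemma \ref{Gaps}. The points $P_{\delta_1},\ldots,P_{\delta_n}$, taken in their original order, would then be monochromatic for $\chi$, a contradiction.
\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{Main}]
Start with Lemma \ref{Base} and apply Lemma \ref{Up} $d-1$ times. We obtain a quantifier free coloring of $(d+3)$-tuples of $K^d$, given by formulas which do not depend on $K$. For all large $n$, some sequence of length $\twr_{d+2}(n-2)$ has no monochromatic subsequence of length $n+C$, where $C$ depends only on $d$. Let $\varphi$ be the relation associated to this coloring in Lemma \ref{Single}. If there are $b$ colors, then $R_\varphi((2b+1)(n+C))>\twr_{d+2}(n-2)$, and the assertion follows.
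\end{proof}

In particular, $h_K(d)\ge d+2$ for every nontrivially valued field $K$.

\section{Conclusion of the proof for algebraically closed and $p$-adic fields}

\begin{proof}[Proof of (1) of Theorem \ref{Main}]
Once the parameter is fixed, $\varphi$ is a Boolean combination of conditions $F_j=0$ and $v(F_j)\le v(F_{j'})$. The number and degrees of the polynomials $F_j$ are bounded in terms of $\varphi$.

On a subsequence given by Theorem \ref{Mono}, the truth of $\varphi(a)$ depends only on the signs of the differences $v(\tau(a))-v(\tau'(a))$, where $\tau$ and $\tau'$ run over the terms of all the $F_j$. There are boundedly many such differences. By (\ref{sum}) they are sums of the kind in Lemma \ref{Linear}, the constants being absorbed in the first summand. So it suffices that the subsequence have length $2^{n^C}$. By Theorem \ref{Mono}, this can be achieved in any sequence of length $\twr_{d+2}(n^{C'})$.
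\end{proof}

\begin{Remark}
The height $d+1$ in Theorem \ref{Mono} cannot be lowered for any nontrivially valued field, since the above argument would then contradict (2) of Theorem \ref{Main}.
\end{Remark}

\begin{Theorem}\label{Classical}
Suppose that $K$ is an algebraically closed nontrivially valued field or a finite extension of ${\bf Q}_p$. Then $h_K(d)=d+2$.
\end{Theorem}

\begin{proof}
Only the upper bound remains to be proved. In an algebraically closed nontrivially valued field every formula is equivalent to a quantifier free one (Robinson; see Chapter 7 of \cite{HHM}). So (1) of Theorem \ref{Main} applies.

Suppose that $K$ is a finite extension of ${\bf Q}_p$, with valuation ring $O$ and uniformizer $\pi$, where $v(\pi)=1$. By the theorem of Macintyre \cite{Ma}, extended to such fields in \cite{PR}, every formula is equivalent to a Boolean combination of conditions $F=0$, $v(F)\le v(G)$ and $F\in(K^\times)^N$. Here $F$ and $G$ are polynomials over $K$ in the variables and the parameter. Fix the parameter, let $F_1,\ldots,F_l$ be the polynomials which occur, and let $N$ now denote a common multiple of the exponents.

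Choose $\nu\ge1$ with $1+\pi^\nu O\subset(K^\times)^N$. For $x\in K^\times$, let $\ac_\nu(x)$ be the class of $x\pi^{-v(x)}$ in the finite group $(O/\pi^\nu O)^\times$. This is a homomorphism. The class of $x$ modulo $(K^\times)^N$ is determined by $\ac_\nu(x)$ and by $v(x)$ modulo $N$.

Apply Theorem \ref{Mono}. At the cost of a bounded factor in the length, we may assume that $\ac_\nu(e_i)$ and $v(e_i)$ modulo $N$ are constant on the subsequence, for each $i$. The same is then true of every term. If $\tau_0$ is a term of $F_j$ of least value at $a$, then (\ref{mono}) gives $v(F_j(a))=v(\tau_0(a))$ and
$$
\ac_\nu(F_j(a))=\sum_\tau\pi^{v(\tau(a))-v(\tau_0(a))}\ac_\nu(\tau(a))\quad\text{in }O/\pi^\nu O,
$$
where $\tau$ runs over the terms of $F_j$. Thus the truth of the formula at $a$ depends only on the signs of
$$
v(\tau(a))-v(\tau'(a))-u,\qquad u=0,\ldots,\nu,
$$
where $\tau$ and $\tau'$ run over all terms. We conclude by Lemma \ref{Linear}, as before.
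\end{proof}

\section{Henselian fields}

In this section $K$ is henselian and nontrivially valued, and its residue field $\kappa$ has characteristic zero.

For given $\varphi$, $n$ and $N$, the statement $R_\varphi(n)\le N$ is a first order sentence. So the heights of $K$, $\kappa$ and $\Gamma$ are unchanged by an elementary extension, and we may assume that $K$ is $\aleph_1$-saturated. Then $K$ has an angular component map \cite{P2}. This is a homomorphism $\ac:K^\times\rightarrow\kappa^\times$ which agrees with the residue map on units. We put $\ac(0)=0$.

Suppose that $x$ is a finite sum of nonzero elements $x_i$ whose least value is $\gamma$. Dividing by a summand of value $\gamma$ and taking residues, we find that
\begin{equation}\label{acsum}
\sum_{v(x_i)=\gamma}\ac(x_i)=
\begin{cases}\ac(x)&\text{if }v(x)=\gamma,\\ 0&\text{if }v(x)>\gamma.\end{cases}
\end{equation}

We will use the theorem of Pas (Theorem 4.1 \cite{P1}). It implies that every formula with free variables in $K$ is equivalent to a Boolean combination of formulas
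\begin{equation}\label{Pas}
\eta(v(F_1),\ldots,v(F_l))\quad\text{and}\quad\theta(\ac(F_1),\ldots,\ac(F_l)).
\end{equation}
Here the $F_j$ are polynomials over ${\bf Z}$, each $\eta$ is a formula of the ordered group $\Gamma$ with $\infty$ adjoined, and each $\theta$ is a formula of the field $\kappa$.

The number $m$ in Theorem \ref{Mono} depends on the degree. The next lemma brings the dimension back down to $d$ in the value group, and to $d+1$ in the residue field.

\begin{Lemma}\label{Project}
Suppose that $e_1,\ldots,e_m$, with $m\le\binom{d+D}{d}$, are polynomials of degree $\le D$ which are nowhere zero on a sequence $A$ in $K^d$. Put
$$
w(a)=(v(e_i(a)))_i\in\Gamma^m,\qquad\epsilon(a)=(\ac(e_i(a)))_i\in\kappa^m .
$$
Then there are $A'\subset A$ with $|A'|\ge|A|/C$, maps $w':A'\rightarrow\Gamma^d$ and $\epsilon':A'\rightarrow\kappa^{d+1}$, and partial functions $\Phi$ and $\Psi$, definable with parameters in $\Gamma$ and in $\kappa$ respectively, such that $w=\Phi\circ w'$ and $\epsilon=\Psi\circ\epsilon'$ on $A'$. The constant $C$, and a finite list containing the formulas which define $\Phi$ and $\Psi$, depend only on $d$ and $D$.
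\end{Lemma}

\begin{proof}
If $m\le d$ we pad $w$ and $\epsilon$ with zeros. Suppose that $m>d$.

By (\ref{relation}) with all $h_j=1$, every set of $d+1$ of the $e_i$ satisfies a nontrivial relation $\sum p_\alpha e^\alpha=0$ of degree $\le H$ in each variable. Fix one relation for each set. Choose $A'$ with $|A'|\ge|A|/C$ on which, for each relation, the set $\Sigma$ of exponents of the terms of least value is constant. Each $\Sigma$ has at least two elements $\alpha\ne\beta$. On $A'$ we have, using (\ref{acsum}),
$$
(\alpha-\beta)\cdot w=v(p_\beta)-v(p_\alpha),\qquad\sum_{\alpha\in\Sigma}\ac(p_\alpha)\epsilon^\alpha=0 .
$$
Thus any $d+1$ coordinates of $w$ satisfy a nontrivial linear equation with integer coefficients of size at most $H$. Any $d+1$ coordinates of $\epsilon$ satisfy a nontrivial polynomial equation of bounded degree.

Let $V\subset{\bf Q}^m$ be the solution space of the homogeneous parts of the linear equations. It does not project onto any $d+1$ coordinates, so $\dim V\le d$. Hence the projection to some $d$ coordinates is injective on $V$. As $\Gamma$ is torsion free, a solution of the linear equations in $\Gamma^m$ is determined by these $d$ coordinates. Let $w'$ consist of these coordinates of $w$, and let $\Phi$ recover the solution from them.

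The polynomial equations define an algebraic set $X\subset{\bf A}^m$ over $\kappa$ of dimension $\le d$. The directions of the lines which join one of the finitely many points $\epsilon(a)$ to another point of $X$ lie in a closed subset of ${\bf P}^{m-1}$ of dimension $\le d$. A general linear subspace of codimension $d+1$ misses this subset. Since $\kappa$ is infinite, there is therefore a linear map $\ell:\kappa^m\rightarrow\kappa^{d+1}$ such that each $\epsilon(a)$ is the only point of $X$ in its fiber. Put $\epsilon'=\ell\circ\epsilon$, and let $\Psi(y)$ be the unique point of $X(\kappa)$ above $y$, when there is one. The parameters are the coefficients of $\ell$ and of the equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AKE}]
We first prove the upper bound. We may assume that $h_\Gamma(d)$ and $h_\kappa(d+1)$ are finite. Write a formula $\varphi$ of dimension $d$ in the form (\ref{Pas}), and fix its parameter. With $C$ large in terms of $\varphi$, put
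$$
N_1=\twr_{h_\kappa(d+1)}(n^C),\quad N_2=\twr_{h_\Gamma(d)}(N_1^C),\quad N_3=\twr_{d+1}(N_2^C).
$$
By Theorem \ref{Mono} and Lemma \ref{Project}, a sequence of length $N_3$ has a subsequence of length $N_2$ on which (\ref{mono}) holds and $w'$ and $\epsilon'$ are defined.

Color an increasing tuple $a$ by the truth values of the formulas $\eta$ in (\ref{Pas}), together with the set of terms of least value in each $F_j$. By (\ref{mono}) and (\ref{sum}), this coloring is definable in $\Gamma$ from $w(a_1),\ldots,w(a_k)$, and hence from $w'(a_1),\ldots,w'(a_k)$. Apart from their parameters, the defining formulas belong to a finite list which depends only on $\varphi$. By Lemma \ref{Single} and the definition of $h_\Gamma(d)$, there is a monochromatic subsequence of length $N_1$.

On this subsequence, (\ref{mono}) and (\ref{acsum}) express each $\ac(F_j(a))$ as a fixed polynomial in $\epsilon(a_1),\ldots,\epsilon(a_k)$, with coefficients among the $\ac(c^j_I)$. So $\varphi(a)$ is equivalent to a formula of $\kappa$ in $\epsilon'(a_1),\ldots,\epsilon'(a_k)$. Apart from its parameters, this formula again belongs to a finite list. By the definition of $h_\kappa(d+1)$, there is a homogeneous subsequence of length $n$.

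Thus $R_\varphi(n)\le N_3\le\twr_h(n^{C'})$, where $h=d-1+h_\Gamma(d)+h_\kappa(d+1)$.

For the lower bound we may assume that $h=h_K(d)$ is finite. Recall that $h\ge d+2$. Let $\varphi$ be a formula of $\kappa$ or of $\Gamma$, of dimension $s$ and arity $k$. Formulas of arity one have linearly bounded Ramsey functions, so suppose that $n\ge k\ge2$.

For a suitable parameter, some sequence of length $R_\varphi(n)-1$ has no homogeneous subsequence of length $n$. Lift the sequence and the parameter to $K$, and pull $\varphi$ back by the residue map or by the valuation. The lifted sequence is robust, since these maps are locally constant on the valuation ring and on $K^\times$ respectively. Apply Lemma \ref{Up} $d-s$ times, and then Lemma \ref{Single}. We obtain a formula $\psi$ of $K$ of dimension $d$ and a constant $C$, both independent of $n$, such that
$$
\twr_{d-s+1}(R_\varphi(n)-1)<R_\psi(Cn)\le\twr_h(n^{C'}).
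$$
Hence $R_\varphi(n)\le1+\twr_{h-d+s}(n^{C'})$. It follows that $h_\kappa(s)$ and $h_\Gamma(s)$ are at most $h-d+s$.
\end{proof}

\begin{proof}[Proof of (3) of Theorem \ref{Main}]
By Theorem \ref{Classical}, only $K=\kappa((t))$ remains, and only the upper bound is needed.

In a stable structure every formula has a polynomially bounded Ramsey function, by a theorem of Malliaris and Shelah (\cite{MS}; see the introduction of \cite{CST} for this formulation). Algebraically closed fields are stable, so $h_\kappa(d+1)=1$.

By Presburger's theorem, a formula of the ordered group ${\bf Z}$ is a Boolean combination of linear inequalities and congruences. At the cost of a bounded factor, the points of a sequence are congruent to one another for all the moduli which occur. Lemma \ref{Linear} then gives $h_{\bf Z}(d)\le2$.

Theorem \ref{AKE} now gives $h_K(d)\le d+2$.
\end{proof}

\end{document}
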